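\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dX}{\mathbb{X}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tmix}{\mathrm{t}_{\textsc{mix}}}
\newcommand{\wmix}{\mathrm{w}_{\textsc{mix}}}

\title{A second-moment proof that\\ the local product condition implies cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pedrotti and Salez recently showed that the mixing window of a Markov process has width at most $\frac{3}{2\gamma_\star}\log\frac1\varepsilon$, where $\gamma_\star$ is the local Poincar\'e constant. We give a simpler proof, with the same constant and under the same assumptions. An event that distinguishes the process from equilibrium at some time yields an explicit test that does so at time $t$ earlier, with error exponentially small in $t$. This is checked by computing two means and bounding two variances. The $\chi^2$-divergence, the data processing inequality and the interpolating measure of the original proof are no longer needed.
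\end{abstract}

\section{Introduction}

Let $(X_t)_{t\ge0}$ be a Markov process on a measurable space $(\dX,\cE)$, and let $\mu_t$ be the law of $X_t$. We write $(P_t)_{t\ge0}$ for its semigroup, $\pi$ for its invariant probability measure and $L$ for its generator in $L^2(\pi)$, and we abbreviate $\int f\,\dd\mu$ to $\mu(f)$. The total variation distance to equilibrium is the non-increasing function
\begin{equation}\label{def:tv}
d(t)\ :=\ \sup_{A\in\cE}\,|\mu_t(A)-\pi(A)|\ =\ \sup_{h\colon\dX\to[0,1]}\,\{\mu_t(h)-\pi(h)\},
\end{equation}
where $h$ ranges over measurable functions. Our standing assumptions are those of \cite{PS}. First, $\mu_t\ll\pi$ for $t>0$, and $d(t)\to0$ as $t\to\infty$. Second, the domain of $L$ contains an algebra $\cA\subset L^\infty(\pi)$ with $1\in\cA$, which is dense in $L^2(\pi)$ and satisfies $P_t\cA\subset\cA$ for all $t\ge 0$. For an irreducible finite chain, one takes $\cA=\mathbb{R}^\dX$. The mixing time and the width of the mixing window are
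\[
\tmix(\varepsilon)\ :=\ \inf\{t\ge0\colon d(t)\le\varepsilon\},
\qquad
\wmix(\varepsilon)\ :=\ \tmix(\varepsilon)-\tmix(1-\varepsilon).
\]

A sequence of such processes, indexed by an implicit parameter $n$, has a \emph{cutoff} if $\tmix(1-\varepsilon)/\tmix(\varepsilon)\to1$ as $n\to\infty$, for each $\varepsilon\in(0,1)$. The phenomenon was discovered in card shuffling \cite{DS,AD}, and \cite{notes} gives a recent account. In 2004, Peres proposed the \emph{product condition} $\gamma\,\tmix(\varepsilon)\to\infty$ as a criterion for it, where $\gamma$ is the Poincar\'e constant of $\pi$. The criterion is valid for birth-and-death chains \cite{DLP}, random walks on trees \cite{BHP}, non-negatively curved diffusions \cite{diffusions} and logarithmically sparse abelian random walks \cite{BHS}, but it fails in general \cite[Section 1.5]{notes}. Pedrotti and Salez \cite{PS} proved that it always works if the Poincar\'e inequality is required of every $\mu_t$. The purpose of this note is to simplify their proof.

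\section{Main result}

For $f\in\cA$, let $\Gamma f:=\frac12L(f^2)-fLf\ge0$ be the carr\'e du champ. The \emph{local Poincar\'e constant} is the largest $\gamma_\star\in[0,\infty]$ for which
\begin{equation}\label{def:LPI}
\gamma_\star\,\Var_{\mu_t}(f)\ \le\ \mu_t(\Gamma f)\qquad\text{for all }f\in\cA\text{ and }t>0.
\end{equation}
The constant $\gamma$ above is defined in the same way, with $\pi$ in place of $\mu_t$.

\begin{theorem}[Pedrotti and Salez {\cite[Theorem 1]{PS}}]\label{th:main}
Every $\varepsilon\in(0,1/2]$ satisfies
\begin{equation}\label{eq:window}
\wmix(\varepsilon)\ \le\ \frac{3}{2\gamma_\star}\log\frac1\varepsilon.
\end{equation}
Consequently, if $\gamma_\star\,\tmix(\varepsilon)\to\infty$ for one $\varepsilon\in(0,1)$, then the same holds for all $\varepsilon\in(0,1)$, and there is a cutoff.
\end{theorem}

The proof in \cite{PS}, the only earlier one we know of, moves measures forward in time. It starts from an estimate on the decay of variances, and extends it to square-integrable functions. Using the data processing inequality and a duality argument, it turns this into a contraction of the $\chi^2$-divergence between two evolving measures. An interpolation lemma from \cite{transport} then supplies a third measure with bounded density with respect to both $\mu_s$ and $\pi$. The contraction is applied to the two resulting pairs, and the bounds are converted to total variation and combined by the triangle inequality.

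We keep only the first of these steps, and we need it only for indicator functions. It is Lemma \ref{lm:var} below, and its proof is the semigroup computation found in \cite{BGL} and inside the proof of \cite[Lemma 1]{PS}. All the remaining steps are replaced by inserting one explicit function, given in \eqref{def:h}, into the definition \eqref{def:tv}.

Bounding total variation from below through means and variances is the classical method of \emph{distinguishing statistics}; see \cite{Wilson} and \cite[Section 7.3]{LPW}, and \cite{Nishiyama} for optimal inequalities of this type. The concentration of $P_t\one_A$ under $\pi$ also plays a central role in the work of Basu, Hermon and Peres \cite{BHP}. Our contribution is the observation that, with $P_t\one_A$ as the statistic, this lower-bound method already gives all of Theorem \ref{th:main}. Two refinements can be read off from the proof.

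\begin{remark}[Only the window matters]
For finite $s$, the proof of Lemma \ref{lm:var} uses \eqref{def:LPI} only at times in $[s,s+t]$, an interval that we choose inside the mixing window. Applied to the stationary process, it gives the case $s=\infty$ with rate $\gamma$. So \eqref{eq:window} remains true when $\gamma_\star$ is replaced by the minimum of $\gamma$ and the best constant in \eqref{def:LPI} for times in $[\tmix(1-\varepsilon),\tmix(\varepsilon)]$. This recovers \cite[Remark 2]{PS}.
\end{remark}

\begin{remark}[Discrete time and other rates]
The first inequality in \eqref{eq:key} uses neither a generator nor exponential decay. For any Markov process, in discrete or continuous time, it shows that $(1-d(s))\,d(s+t)^2\le4\theta$ whenever all the functions $P_t\one_A$, $A\in\cE$, have variance at most $\theta$ under both $\mu_s$ and $\pi$.
\end{remark}

\section{Proofs}

We may assume that $0<\gamma_\star<\infty$. Indeed, there is nothing to prove if $\gamma_\star=0$, and if $\gamma_\star=\infty$ the argument applies with any finite constant in its place. We set $\mu_\infty:=\pi$. The lemma says that the conditional probability of an event lying far in the future is almost deterministic.

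\begin{lemma}[Variance decay]\label{lm:var}
For all $A\in\cE$, $t>0$ and $s\in(0,\infty]$,
\[
\Var_{\mu_s}(P_t\one_A)\ \le\ \tfrac14\,e^{-2\gamma_\star t}.
\]
\end{lemma}

\begin{proof}
Since $P_t\one_A$ is bounded and $\mu_s\to\pi$ in total variation, it suffices to treat $s<\infty$. Take first $f\in\cA$ with $0\le f\le1$, and for $u\in[0,t]$ put
\[
f_u\ :=\ P_{t-u}f\in\cA,\qquad v(u)\ :=\ \Var_{\mu_{s+u}}(f_u)\ =\ \mu_s\big(P_u(f_u^2)\big)-\mu_{s+t}(f)^2 .
\]
The product rule in $L^2(\pi)$ gives $\partial_uP_u(f_u^2)=P_u\big(L(f_u^2)-2f_uLf_u\big)=2P_u\Gamma f_u$. Integrate this in time and against $\mu_s$ (as $\Gamma\ge0$, monotone convergence allows $\dd\mu_s/\dd\pi$ to be unbounded). We find that $v$ is absolutely continuous and that, for almost every $u$,
\[
v'(u)\ =\ 2\mu_{s+u}(\Gamma f_u)\ \ge\ 2\gamma_\star\,v(u),
\]
by \eqref{def:LPI}. Hence $\Var_{\mu_s}(P_tf)=v(0)\le e^{-2\gamma_\star t}v(t)\le\frac14e^{-2\gamma_\star t}$.

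To reach $\one_A$, choose $\varphi_k\in\cA$ tending to $\one_A$ in $L^2(\pi)$. By Weierstrass' theorem, there is a polynomial $p_k$ which, on the essential range of $\varphi_k$, takes values in $[0,1]$ and is within $1/k$ of $x\mapsto(x\vee0)\wedge1$. The functions $p_k(\varphi_k)\in\cA$ are $[0,1]$-valued and still tend to $\one_A$ in $L^2(\pi)$. Their images under $P_t$ tend to $P_t\one_A$ boundedly and in $\pi$-probability, hence in $L^2(\mu_s)$ because $\mu_s\ll\pi$. The bound therefore passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We may assume that $\wmix(\varepsilon)>0$. Take any $s,t$ with
\[
\tmix(1-\varepsilon)\ <\ s\ <\ s+t\ <\ \tmix(\varepsilon).
\]
Then $d(s)\le1-\varepsilon$, while for some event $A$ the numbers $a:=\mu_{s+t}(A)$ and $b:=\pi(A)$ differ by more than $\varepsilon$. The function $g:=P_t\one_A$ has mean $a$ under $\mu_s$ and mean $b$ under $\pi$. Define
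\begin{equation}\label{def:h}
h\ :=\ \frac{(g-b)^2}{(g-a)^2+(g-b)^2}.
\end{equation}
The denominator is at least $(a-b)^2/2$, and $0\le h\le1$. Thus, by \eqref{def:tv} and Lemma \ref{lm:var},
\begin{equation}\label{eq:key}
\varepsilon\ \le\ 1-d(s)\ \le\ \mu_s(1-h)+\pi(h)\ \le\ \frac{\Var_{\mu_s}(g)+\Var_\pi(g)}{(a-b)^2/2}\ \le\ \frac{e^{-2\gamma_\star t}}{\varepsilon^2}.
\end{equation}
This says that $t\le\frac{3}{2\gamma_\star}\log\frac1\varepsilon$. Since $t$ can be arbitrarily close to $\wmix(\varepsilon)$, we obtain \eqref{eq:window}.

Finally, any $\alpha,\beta\in(0,1)$ lie in $[\varepsilon,1-\varepsilon]$ for some $\varepsilon>0$, so that $\gamma_\star|\tmix(\alpha)-\tmix(\beta)|\le\frac32\log\frac1\varepsilon$ for all $n$. If $\gamma_\star\tmix(\alpha)\to\infty$, it follows that $\tmix(\beta)/\tmix(\alpha)\to1$ for every $\beta$, which proves the second assertion.
\end{proof}

\end{document}
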